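\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\hyp}{\mathbb{H}^{m+1}}
\newcommand{\Ko}{\mathcal{K}_o}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{Spt}

\begin{document}

\title[The Minkowski problem in $\hyp$]{Prescribing the area measure of convex bodies in hyperbolic space}
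\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Minkowski's theorem, a measure on the sphere which is not concentrated on a closed hemisphere is the area measure of a Euclidean convex body exactly when its barycenter vanishes. We prove that the measures which fail this closing condition are precisely the area measures of convex bodies in hyperbolic half-spaces. The measure determines both the body and the curvature of the ambient space. No smoothness, symmetry or normalization is assumed. Uniqueness comes with a Brunn--Minkowski inequality for hyperbolic volume which contains the classical one.

We also treat the problem in a fixed hyperbolic space, with the normals carried to a base point by parallel transport. The closing condition then becomes an inequality. It is always necessary, and it is sufficient for all polytopes with normals in general position.
\end{abstract}

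\maketitle
\tableofcontents

\section*{Introduction}

\subsubsection*{Minkowski's problem in Euclidean space}
Throughout, $m\ge1$ and $n=m+1$. The area measure of a convex body $K\subset\R^n$ gives to a Borel set $\omega\subset\Sm$ the area of the part of $\partial K$ whose outer normals lie in $\omega$. Minkowski's problem asks which measures arise in this way. For a finite Borel measure $\mu$ on $\Sm$, write
$$
|\mu|=\mu(\Sm),\qquad \beta(\mu)=\int u\,d\mu(u),\qquad \eta(\mu)=\min_{d\in\Sm}\int\ip{u}{d}_+\,d\mu(u).
$$
We call $\mu$ \emph{spanning} if $\eta(\mu)>0$, that is, if $\mu$ is not concentrated on a closed hemisphere. The theorem of Minkowski, Alexandrov and Fenchel--Jessen states that $\mu$ is an area measure if and only if it is spanning and satisfies the \emph{closing condition} $\beta(\mu)=0$. The body is unique up to translation, as a consequence of the Brunn--Minkowski inequality. See \cite[Chapters 7 and 8]{Schneider}.

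\subsubsection*{The hyperbolic setting}
J.~Bertrand and P.~Castillon \cite{BC} solved the companion problem of Alexandrov in $\hyp$: they characterized the Gauss curvature measures and proved that such a measure determines the body. Our aim is a theorem of the same generality for the area measure.

To state Minkowski's problem one must compare normals at different points, and there are several ways to do so. V.~Oliker \cite{Oliker} and C.~Gerhardt \cite{Gerhardt} use polarity with de Sitter space; Gerhardt's existence theorem assumes barriers. J.~Espinar, J.~G\'alvez and P.~Mira \cite{EGM} use the hyperbolic Gauss map. For that map, H.~Li and B.~Xu \cite{LX} solve the problem for even data up to a multiplicative constant, and L.~Chen \cite{Chen} removes the constant. In the group $\mathbb{S}^3$, J.~G\'alvez, Y.~Lian and K.~Zhang \cite{GLZ} obtain existence and uniqueness for the left-invariant Gauss map, under the Euclidean closing condition. All these works concern smooth data. On the discrete side, curved closing conditions for tetrahedra are studied in \cite{CL,HHR}. Minkowski problems for weighted area measures are treated in \cite{Livshyts,KL}, for even measures.

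We carry each normal to a base point by parallel transport along the geodesic leading to it. In the Poincar\'e ball centered at the base point, this Gauss map is just the Euclidean unit normal $\nu$. When the base point goes to infinity, it becomes the Euclidean normal of the half-space model, which is the left-invariant Gauss map of the solvable group structure of $\hyp$. In both cases, the natural bodies are those which are convex in the model, and \emph{convex body} always has this meaning here. The class contains every horospherically convex body, but differs from the class of geodesically convex ones.

We begin with a base point at infinity. For $b\in\R^n$, let
$$
\varphi_b(x)=1+\ip{b}{x},\qquad M_b=\bigl(\{\varphi_b>0\},\ \varphi_b^{-2}|dx|^2\bigr).
$$
Thus $M_0$ is Euclidean space, and for $b\neq0$, $M_b$ is a half-space model of the hyperbolic space of curvature $-|b|^2$. The \emph{left translations} $\tau_p(x)=p+\varphi_b(p)x$, $p\in M_b$, are isometries which preserve $\nu$. The area measure $S_b(K)$ of a convex body $K\subset M_b$ is the image under $\nu$ of the Riemannian area of $\partial K$, and $\Vol_b(K)$ denotes the Riemannian volume.

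\begin{mainthm}\label{thm-A}
A finite Borel measure $\mu$ on $\Sm$ is the area measure of a convex body $K$ in one of the spaces $M_b$ if and only if it is spanning. In that case $b$ is unique, $K$ is unique up to left translation, and
$$
\beta(\mu)=-m\Vol_b(K)\,b .
$$
In particular, the space is Euclidean if $\mu$ satisfies the closing condition, and hyperbolic otherwise.
\end{mainthm}

The $n$ closing conditions are thus exchanged for the $n$ components of $b$. The solution is a polytope if $\mu$ has finite support, and it is smooth if $\mu$ has a smooth positive density. In a fixed hyperbolic space $M_b$ the theorem reads as follows: \emph{the map $K\mapsto S_b(K)/|S_b(K)|$ is a bijection from convex bodies modulo left translations onto the spanning probability measures whose barycenter is a negative multiple of $b$} (Corollary \ref{cor-fixed}).

The proof rests on one functional. Let $\Ko$ be the set of convex bodies of $\R^n$ with $0$ in their interior, and let $h_L$ be the support function of $L$. For $L\in\Ko$, set
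$$
\V(L)=\min\Bigl\{\int_L\varphi_b^{-m}\,dx\ \Bigm|\ \varphi_b>0\text{ on }L\Bigr\}.
$$
We shall see that the minimum is attained at a unique point $b(L)$, that $\V(L)$ is the volume of $L$ in $M_{b(L)}$, and that the first variation of $\V$ is the area measure $S(L):=S_{b(L)}(L)$. The volume and the value of $|b|$ in Theorem \ref{thm-A} are then
$$
v(\mu)=\inf_{L\in\Ko}\biggl(\frac{\int h_L\,d\mu}{n\,\V(L)^{1/n}}\biggr)^{n/m}
\qquad\text{and}\qquad
k(\mu)=\frac{|\beta(\mu)|}{m\,v(\mu)} .
$$

The number $k(\mu)$ also governs the problem with a base point inside $\hyp$. Let $\B$ be the Poincar\'e ball of curvature $-1$, and let $\sigma$ be the uniform measure on $\Sm$. Say that $\mu$ is \emph{in general position} if $0$ is not a convex combination of $n$ or fewer points of $\spt(\mu)$.

\begin{mainthm}\label{thm-B}
Let $\mu$ be a finite Borel measure on $\Sm$.
\begin{enumerate}
\item If $\mu$ is the area measure of a convex body of $\B$, or merely of a Lipschitz domain, then $\mu$ is spanning and $k(\mu)<1$.
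\item Conversely, assume that $\mu$ is spanning and $k(\mu)<1$. If $\mu$ is in general position, or if $\eta(\mu)\ge\frac32\,\sigma(\Sm)^{-1/m}|\mu|^{n/m}$, then $\mu$ is the area measure of a convex body of $\B$.
\end{enumerate}
Among spanning measures, the weak closure of the set of area measures of convex bodies of $\B$ is exactly $\{k\le1\}$.
\end{mainthm}

For instance, let $u_1,\dots,u_N$ be unit vectors, not contained in a closed hemisphere, any $n$ of which are linearly independent. There is a polytope in $\B$ with these normals and with hyperbolic facet areas $a_i>0$ if and only if $k(\sum a_i\delta_{u_i})<1$. This holds whenever $\sum a_iu_i=0$, however large the areas are. Unlike Theorem \ref{thm-A}, Theorem \ref{thm-B} does not settle every measure, and it makes no claim of uniqueness. We show in Section \ref{sec-box} that the additional hypothesis in (2) cannot be dropped.

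Uniqueness in Theorem \ref{thm-A} follows from inequalities which have exactly the Euclidean form, although the bodies in them may live in spaces of different curvatures.

\begin{mainthm}\label{thm-C}
For all $K,L\in\Ko$,
$$
\int h_L\,dS(K)\ge n\,\V(L)^{1/n}\,\V(K)^{m/n},\qquad \V(K+L)^{1/n}\ge\V(K)^{1/n}+\V(L)^{1/n}.
$$
In each inequality, equality holds if and only if $L=tK$ for some $t>0$.
\end{mainthm}

The functional $\V$ is at most the Euclidean volume, with equality when the centroid is at $0$. Theorem \ref{thm-C} therefore strengthens the classical Brunn--Minkowski inequality for convex bodies.

Several ideas are borrowed. The proof of Theorem \ref{thm-C} adapts Gromov's transport proof of the isoperimetric inequality \cite{MS}, run with Brenier's map as in \cite{CNV}. A related anisotropic isoperimetric problem in the hyperbolic plane was solved by V.~Myrikova \cite{Myrikova}. The minimization over $b$ is modelled on the Santal\'o point and on the volume minimization of \cite{MSY}. Max--min schemes and the general position hypothesis were used for $L_p$ Minkowski problems in \cite{CW,Zhu}.

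\subsubsection*{Organization of the paper}
Section \ref{sec-geometry} describes the models and the functional $\V$. In Section \ref{sec-area} we prove Theorem \ref{thm-C}, the necessary conditions and uniqueness. In Section \ref{sec-optim} both prescription problems are turned into optimization problems, which are solved in Section \ref{sec-solve}. Two lemmas on first variations are proved in Appendix \ref{app}.

\section{The geometry of convex bodies in the conformal models}\label{sec-geometry}

\subsection{The geometric framework}
A \emph{model} is an open subset of $\R^n$ with the metric $\varphi^{-2}|dx|^2$, of one of two kinds: a space $M_b$ with $\varphi=\varphi_b$, or the open unit ball $\B$ with
$$
\varphi=\varphi_*,\qquad \varphi_*(x)=\tfrac12(1-|x|^2).
$$
The volume element is $d\Vol=\varphi^{-n}dx$, and the area element of a hypersurface is $\varphi^{-m}d\cH^m$. We add a subscript $b$ or $*$ when the model must be specified.

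For $b\ne0$, the Euclidean distance to $\partial M_b$ is $y=\varphi_b/|b|$. The metric is then $|b|^{-2}y^{-2}|dx|^2$, so its curvature is $-|b|^2$. The identity $\varphi_b(\tau_px)=\varphi_b(p)\varphi_b(x)$ shows that each $\tau_p$ is an isometry, and that $p\cdot x=\tau_p(x)$ is a group law on $M_b$ with neutral element $0$. For $t>0$, the dilation $x\mapsto tx$ maps $M_b$ onto $M_{b/t}$ and multiplies lengths by $t$.

\begin{remark}
The Lie bracket of $M_b$ is $[X,Y]=\ip{b}{X}Y-\ip{b}{Y}X$. By \cite[Example 1.7]{Milnor}, these are the only brackets for which every linear subspace is a subalgebra. A hypersurface with constant left-invariant normal $u$ exists only if $u^\perp$ is a subalgebra. So the $M_b$ are the only simply connected metric Lie groups in which polytopes can have arbitrary facet normals.
\end{remark}

\subsection{Convex bodies and their Gauss map}
A \emph{domain} of a model is a connected open set with Lipschitz boundary whose closure is a compact subset of the model. A \emph{convex body} is a compact convex subset of $\R^n$ with non-empty interior. When it lies in a model, we also regard it as a domain. Horoballs are Euclidean balls or half-spaces, so horospherically convex bodies are convex bodies in every hyperbolic model.

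The \emph{Gauss map} of a domain is its Euclidean outer unit normal $\nu$, which is defined almost everywhere on the boundary. In $M_b$, it is the Riemannian normal translated to $0$. In $\B$, the planes through $0$ are totally geodesic, so parallel transport along radii preserves Euclidean directions. Hence $\nu$ is the direction of the Riemannian normal transported to $0$.

At a smooth boundary point, the Riemannian and Euclidean principal curvatures are related by $\kappa_i=\varphi\kappa_i^E-\ip{\nabla\varphi}{\nu}$. The Jacobian of the Gauss map with respect to the Riemannian area is therefore
\begin{equation}\label{eq-jac}
\prod_{i=1}^m\varphi\kappa_i^E=\prod_{i=1}^m\bigl(\kappa_i+\ip{\nabla\varphi}{\nu}\bigr).
\end{equation}

The next observation will keep our optimizers away from the ideal boundary.

\begin{lemma}\label{lem-cone}
Let $K$ be a convex body, and let $\varphi\ge0$ be a Lipschitz function on $K$ which vanishes at $x_0\in K$. Then $\varphi^{-n}$ is not integrable on any neighborhood of $x_0$ in $K$.
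\end{lemma}

\begin{proof}
We have $\varphi(x)\le C|x-x_0|$, and $K$ contains a truncated open cone with apex $x_0$.
\end{proof}

\subsection{Centered bodies}
A convex body $K\subset M_b$ is \emph{centered in $M_b$} if $\int_Kx\,d\Vol_b=0$. This forces $K\in\Ko$. Left translations are affine maps which preserve $\Vol_b$ and act simply transitively on $M_b$. Hence every convex body of $M_b$ has exactly one centered left translate.

\begin{proposition}\label{prop-centered}
Let $L\in\Ko$. There is a unique $b=b(L)$ such that $L\subset M_b$ and $L$ is centered in $M_b$. It is the unique minimum point of $F(b)=\int_L\varphi_b^{-m}dx$ on $D=\{b\mid L\subset M_b\}$, and
$$
\V(L)=F(b(L))=\Vol_{b(L)}(L).
$$
\end{proposition}

\begin{proof}
The set $D$ is open, bounded and convex, and contains $0$. On $D$ the function $F$ is smooth and strictly convex, with $\nabla F(b)=-m\int_Lx\,d\Vol_b$. So it suffices to prove that $F$ has a minimum in $D$.

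By Fatou's lemma, $F:\overline D\to(0,+\infty]$ is lower semicontinuous, so it has a minimum point $b_0$, and $F(b_0)<+\infty$. Suppose that $b_0\in\partial D$. Then $\varphi_{b_0}$ vanishes at a point $x_0\in L$, and $\ip{b_0}{x_0}=-1$. Consider
$$
\frac{d}{dt}F(tb_0)=-m\int_L\ip{b_0}{x}\,\varphi_{tb_0}^{-n}\,dx\qquad(0<t<1).
$$
The contribution of $\{\ip{b_0}{x}\ge0\}$ is bounded. The remaining part tends to $+\infty$ as $t\uparrow1$, by monotone convergence and Lemma \ref{lem-cone}. The same splitting gives $F(tb_0)\to F(b_0)$. Thus $F(tb_0)<F(b_0)$ for $t$ near $1$, a contradiction.

Finally, for $b=b(L)$ we have $F(b)=\int_L(1+\ip{b}{x})\,d\Vol_b=\Vol_b(L)$.
\end{proof}

Thus $L\mapsto(b(L),L)$ identifies $\Ko$ with the set of all convex bodies of all the spaces $M_b$, taken modulo left translations. By scaling,
\begin{equation}\label{eq-scaling}
b(tL)=t^{-1}b(L),\qquad \V(tL)=t^n\,\V(L)\qquad(t>0).
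\end{equation}

\begin{lemma}\label{lem-compact}
The functional $\V$ is continuous on $\Ko$. For every $R>0$, the set of $L\in\Ko$ with $\V(L)=1$ and $\max_L|x|\le R$ is compact in the Hausdorff topology.
\end{lemma}

\begin{proof}
By its definition, $\V$ is non-decreasing for inclusion. If $L_i\to L$ in $\Ko$ and $\varepsilon>0$, then $(1-\varepsilon)L\subset L_i\subset(1+\varepsilon)L$ for large $i$. Continuity now follows from \eqref{eq-scaling}.

Let $\max_L|x|\le R$, and let $\delta=h_L(-u)$ be the minimum of $h_L$ on $\Sm$. For $b=u/(2\delta)$ we have $\varphi_b\ge\frac12$ on $L$, so
$$
\V(L)\le(2R)^m\int_{-\delta}^R\Bigl(1+\frac{s}{2\delta}\Bigr)^{-m}ds .
$$
The right-hand side tends to $0$ with $\delta$, by dominated convergence. So $\V(L)=1$ gives a lower bound on $\delta$, and Blaschke's selection theorem concludes the proof.
\end{proof}

\section{The area measure}\label{sec-area}

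\subsection{Definition of the area measure}

\begin{definition}
The \emph{area measure} of a domain $E$ in a model is the measure
$$
\omega\longmapsto\int_{\{x\in\partial E\,\mid\,\nu(x)\in\omega\}}\varphi^{-m}\,d\cH^m
$$
on $\Sm$. It is denoted by $S_b(E)$ in $M_b$, and by $S_*(E)$ in $\B$. For $L\in\Ko$ we write $S(L)=S_{b(L)}(L)$.
\end{definition}

The measure $S_b(E)$ is invariant under left translations, and $S(tL)=t^mS(L)$.

\subsection{Properties of the area measure}

\begin{proposition}\label{prop-closing}
The area measure $\mu$ of a domain $E$ is spanning, and
\begin{equation}\label{eq-closing}
\beta(\mu)=-m\Vol_b(E)\,b\ \text{ in }M_b,\qquad \beta(\mu)=m\int_Ex\,d\Vol_*\ \text{ in }\B .
\end{equation}
Moreover, every $K\in\Ko$ satisfies
\begin{equation}\label{eq-euler}
\int h_K\,dS(K)=n\,\V(K).
\end{equation}
\end{proposition}

\begin{proof}
Let $d\in\Sm$, and choose $c$ such that $\ip{x}{d}+c>0$ on $\overline E$. The integral $\int_{\partial E}(\ip{x}{d}+c)\ip{\nu}{d}\,d\cH^m$ equals the Lebesgue measure of $E$. Hence $\ip{\nu}{d}>0$ on a set of positive area, and $\mu$ is spanning.

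The divergence theorem also gives $\beta(\mu)=\int_E\nabla(\varphi^{-m})\,dx=-m\int_E\nabla\varphi\,d\Vol$, which is \eqref{eq-closing}. Finally, with $b=b(K)$,
$$
\int h_K\,dS(K)=\int_K\dv(\varphi_b^{-m}x)\,dx=\int_K\bigl(n+\ip{b}{x}\bigr)\,d\Vol_b=n\,\V(K).\qedhere
$$
\end{proof}

\subsubsection*{A transport inequality}
We use the following theorem of Y.~Brenier and L.~Caffarelli \cite{Brenier,Caf-map}; see also \cite[Section 3]{DF}. Let $X,Y\subset\R^n$ be bounded open sets with negligible boundaries, $Y$ being convex. Suppose that they carry smooth probability densities bounded away from $0$ and $\infty$. Then there is a convex function $U$ on $\R^n$, smooth on $X$ and with $\nabla U\in\overline Y$ almost everywhere, such that $\nabla U$ pushes the first density forward to the second.

\begin{proposition}\label{prop-transport}
Let $\mu$ be the area measure of a domain $E$ in a model, and let $L\in\Ko$. Then
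\begin{equation}\label{eq-transport}
\int h_L\,d\mu\ \ge\ n\,\V(L)^{1/n}\Vol(E)^{m/n}.
\end{equation}
If the model is $M_b$ and equality holds, then there are $\lambda>0$ and $p\in M_b$ such that $b=b(\lambda^{-1}L)$ and $\overline E=\tau_p(\lambda^{-1}L)$.
\end{proposition}

\begin{proof}
Put $v=\Vol(E)$, $\psi=\varphi_{b(L)}$ and $\lambda=(\V(L)/v)^{1/n}$. Let $T=\nabla U$ push $\varphi^{-n}dx/v$ on $E$ forward to $\psi^{-n}dx/\V(L)$ on the interior of $L$. On $E$, the matrix $DT$ is symmetric and non-negative, and $\det DT=(\lambda\psi(T)/\varphi)^n$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{eq-amgm}
\dv T\ge n\lambda\,\psi(T)/\varphi ,
\end{equation}
and therefore
\begin{equation}\label{eq-div}
\dv(\varphi^{-m}T)\ge\varphi^{-n}\bigl(n\lambda\,\psi(T)-m\ip{\nabla\varphi}{T}\bigr).
\end{equation}
Since $L$ is centered in $M_{b(L)}$, we have $\int_ET\,d\Vol=0$. As $\psi$ is affine and $\psi(0)=1$, it follows that $\int_E\psi(T)\,d\Vol=v$.

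In $M_b$, the vector $\nabla\varphi$ is constant, so the last term of \eqref{eq-div} has integral zero. In $\B$, we have $\nabla\varphi=-x$, and the integral of that term is
$$
m\int_E\ip{x}{T}\,d\Vol=\frac{m}{2v}\iint_{E\times E}\ip{x-x'}{T(x)-T(x')}\,d\Vol\,d\Vol\ge0 ,
$$
because $U$ is convex. In both cases,
$$
\int_E\dv(\varphi^{-m}T)\,dx\ge n\lambda v=n\,\V(L)^{1/n}v^{m/n}.
$$

Let $T_\varepsilon$ be the gradient of a mollification of $U$. It is smooth on $\R^n$ and takes its values in $L$. Moreover $\dv T_\varepsilon\ge0$, and $T_\varepsilon\to T$ in $C^1_{\rm loc}(E)$. We have
$$
\int_E\dv(\varphi^{-m}T_\varepsilon)\,dx=\int_{\partial E}\ip{T_\varepsilon}{\nu}\,\varphi^{-m}\,d\cH^m\le\int h_L\,d\mu .
$$
The integrands on the left are uniformly bounded from below, so Fatou's lemma gives $\int_E\dv(\varphi^{-m}T)\,dx\le\int h_L\,d\mu$. This proves \eqref{eq-transport}.

Assume that equality holds in $M_b$. Then \eqref{eq-amgm} is an equality everywhere on $E$, so $DT=\theta\,\mathrm{Id}$ with $\theta=\lambda\psi(T)/\varphi_b>0$. For $j\ne i$ we have $\partial_i\theta=\partial_i\partial_jT_j=\partial_j\partial_iT_j=0$. Since $n\ge2$ and $E$ is connected, $\theta$ is constant and $T(x)=\theta(x-p)$ for some $p$. The set $T(E)$ has full measure in $L$, so $\overline E=p+\theta^{-1}L$. The identity
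$$
\theta\,\varphi_b(x)=\lambda\,\psi\bigl(\theta(x-p)\bigr)
$$
between affine functions gives $\theta\varphi_b(p)=\lambda$ and $b=\lambda\,b(L)$. Hence $\overline E=\tau_p(\lambda^{-1}L)$ and $b=b(\lambda^{-1}L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
The first inequality is \eqref{eq-transport} for $E=K$ in $M_{b(K)}$. If equality holds, then $K$ and $\lambda^{-1}L$ are centered left translates of each other, so they coincide. Conversely, equality holds for dilates by \eqref{eq-euler} and \eqref{eq-scaling}. Next, \eqref{eq-euler} and the first inequality give
$$
n\,\V(K+L)=\int(h_K+h_L)\,dS(K+L)\ge n\,\V(K+L)^{m/n}\bigl(\V(K)^{1/n}+\V(L)^{1/n}\bigr),
$$
with equality exactly when $K$ and $L$ are both dilates of $K+L$.
\end{proof}

\begin{remark}
By H\"older's inequality, $\V(L)^{1/n}$ is the maximum of $\int\rho^{m/n}dx$ over the probability densities $\rho$ on $L$ with mean zero. The second inequality of Theorem \ref{thm-C} can thus also be deduced from R.~McCann's displacement convexity \cite{McCann}, in the manner of \cite{AR}.
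\end{remark}

\subsubsection*{The necessary condition in the ball}

\begin{corollary}\label{cor-necessary}
If $\mu=S_*(E)$ for a domain $E$ of $\B$, then $\mu$ is spanning and $k(\mu)<1$.
\end{corollary}

\begin{proof}
Inequality \eqref{eq-transport} says that $v(\mu)\ge\Vol_*(E)$. By \eqref{eq-closing}, $|\beta(\mu)|<m\Vol_*(E)$.
\end{proof}

\subsection{Uniqueness of the convex body with prescribed area}

\begin{theorem}\label{thm-unique}
Let $K\subset M_b$ and $L\subset M_{b'}$ be convex bodies with $S_b(K)=S_{b'}(L)$. Then $b=b'$, and $L$ is a left translate of $K$.
\end{theorem}

\begin{proof}
After left translations, both bodies are centered. Then $b=b(K)$, $b'=b(L)$ and $S(K)=S(L)$. By \eqref{eq-euler} and Theorem \ref{thm-C},
$$
n\,\V(L)=\int h_L\,dS(K)\ge n\,\V(L)^{1/n}\,\V(K)^{m/n},
$$
so $\V(L)\ge\V(K)$. By symmetry the two volumes are equal. Equality then holds above, so $L=tK$, and $t=1$ by \eqref{eq-scaling}.
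\end{proof}

\section{The prescription of area as an optimization problem}\label{sec-optim}

From now on, $\mu$ is a spanning measure and $\beta=\beta(\mu)$. Given a convex body $K$, a function $f\in C(\Sm)$ and a small real number $t$, we set
\begin{equation}\label{eq-wulff}
K_t=\{x\mid\forall u\in\Sm\quad\ip{x}{u}\le h_K(u)+tf(u)\}.
\end{equation}
This is a convex body with $h_{K_t}\le h_K+tf$, and $K_0=K$.

\subsection{A base point at infinity}

\begin{theorem}\label{thm-EL-A}
If the infimum defining $v(\mu)$ is attained at $K\in\Ko$, then a dilate $K_\mu$ of $K$ satisfies $S(K_\mu)=\mu$ and $\V(K_\mu)=v(\mu)$.
\end{theorem}

\begin{proof}
Let $f\in C(\Sm)$ and $G_t(b)=\int_{K_t}\varphi_b^{-m}dx$. By Lemma \ref{lem-variation},
$$
G_t(b)=G_0(b)+t\int f\,dS(K)+o(t)\qquad\text{as }(t,b)\to(0,b(K)).
$$
Proposition \ref{prop-centered} allows us to apply Lemma \ref{lem-envelope}, which gives
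$$
\V(K_t)=\V(K)+t\int f\,dS(K)+o(t).
$$
Since $h_{K_t}\le h_K+tf$, the function $t\mapsto\V(K_t)^{-1/n}\int(h_K+tf)\,d\mu$ has a minimum at $t=0$. Its derivative vanishes there, so
$$
\int f\,d\mu=c\int f\,dS(K),\qquad\text{where }c=\frac{\int h_K\,d\mu}{n\,\V(K)}>0 .
$$
As $f$ is arbitrary, $K_\mu=c^{1/m}K$ satisfies $S(K_\mu)=\mu$. It is also a minimizer, so \eqref{eq-euler} gives $v(\mu)=\V(K_\mu)$.
\end{proof}

\subsection{A base point in hyperbolic space}
For a compact convex set $K\subset\B$, define
$$
J(K)=\int_K\varphi_*^{-m}\,dx-\int h_K\,d\mu .
$$
A \emph{placement} of a compact convex set $L\subset\R^n$ is a set $sL+p\subset\B$, with $s>0$ and $p\in\R^n$. Let $j(L)$ be the infimum of $J$ over all placements of $L$. It depends only on the homothety class of $L$. We shall maximize $j$.

\begin{lemma}\label{lem-convex}
For a convex body $L$, the set $\{(s,p)\mid s>0,\ sL+p\subset\B\}$ is open and convex, and $(s,p)\mapsto J(sL+p)$ is strictly convex on it.
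\end{lemma}

\begin{proof}
The first assertion is clear. We have
$$
J(sL+p)=\int_Ls^{m+1}\varphi_*(sx+p)^{-m}\,dx-s\int h_L\,d\mu-\ip{p}{\beta}.
$$
The function $(s,y)\mapsto s^{m+1}y^{-m}$ is convex on $(0,+\infty)^2$ and strictly decreasing in $y$. Along a given line in the $(s,p)$-space, $\varphi_*(sx+p)$ is strictly concave for almost every $x$. The result follows.
\end{proof}

\begin{theorem}\label{thm-EL-B}
Let $K\subset\B$ be a convex body such that $J(K)=j(K)\ge j(L)$ for every convex body $L$. Then $S_*(K)=\mu$.
\end{theorem}

\begin{proof}
Let $f\in C(\Sm)$. On the set of placements of $K_t$, consider
$$
G_t(s,p)=\int_{K_t}s^n\varphi_*(sx+p)^{-m}\,dx-s\int(h_K+tf)\,d\mu-\ip{p}{\beta}.
$$
This function is convex, and $G_t(s,p)\le J(sK_t+p)$. Hence
$$
\inf G_t\le j(K_t)\le j(K)=G_0(1,0).
$$
By Lemma \ref{lem-convex}, $G_0$ has a strict minimum at $(1,0)$. Lemmas \ref{lem-variation} and \ref{lem-envelope} then give
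$$
\inf G_t=G_0(1,0)+t\Bigl(\int f\,dS_*(K)-\int f\,d\mu\Bigr)+o(t).
$$
Since $t$ may have either sign, the bracket vanishes.
\end{proof}

\section{Solving the optimization problems}\label{sec-solve}

\subsection{The problem with a base point at infinity}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Necessity and the formula for $\beta(\mu)$ are in Proposition \ref{prop-closing}. Uniqueness is Theorem \ref{thm-unique}. It remains to prove existence.

Let $L\in\Ko$, and let $Rd$, with $d\in\Sm$, be a point of $L$ of maximal norm $R$. Then $h_L(u)\ge R\ip{u}{d}_+$, so
\begin{equation}\label{eq-coercive}
\int h_L\,d\mu\ge\eta(\mu)\max_L|x| .
\end{equation}
Take a minimizing sequence for $v(\mu)$, normalized by $\V=1$. It is bounded by \eqref{eq-coercive}. By Lemma \ref{lem-compact}, a subsequence converges to a minimizer in $\Ko$. Theorem \ref{thm-EL-A} provides $K_\mu$ with $S_{b(K_\mu)}(K_\mu)=\mu$.
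\end{proof}

The proof shows that $v(\mu)=\V(K_\mu)>0$ and $k(\mu)=|b(K_\mu)|$. By scaling, $K_{t\mu}=t^{1/m}K_\mu$ and $k(t\mu)=t^{-1/m}k(\mu)$. Together with \eqref{eq-closing}, this gives the form of the theorem in a fixed space.

\begin{corollary}\label{cor-fixed}
Fix $b\ne0$. A finite measure $\mu$ is the area measure of a convex body of $M_b$ if and only if it is spanning and $\beta(\mu)=-m\,v(\mu)\,b$. If $\mu$ is spanning and $\beta(\mu)$ is a negative multiple of $b$, then exactly one multiple of $\mu$, namely $(k(\mu)/|b|)^m\mu$, is such an area measure.
\end{corollary}

\begin{proposition}\label{prop-continuity}
The spanning measures form a weakly open set, on which $K_\mu$, $v(\mu)$ and $k(\mu)$ depend continuously on $\mu$.
\end{proposition}

\begin{proof}
Let $\mu_i\rightharpoonup\mu$, with $\mu$ spanning. Integrals against $\mu_i$ converge uniformly on compact subsets of $C(\Sm)$, so $\eta(\mu_i)\to\eta(\mu)>0$. Let $L_i$ be the minimizer for $v(\mu_i)$ with $\V(L_i)=1$. Comparison with a ball and \eqref{eq-coercive} show that $(L_i)$ is bounded. By Lemma \ref{lem-compact}, its limit points lie in $\Ko$, and they are minimizers for $v(\mu)$. Such a minimizer is unique, by Theorems \ref{thm-EL-A} and \ref{thm-unique}. Hence $L_i$, $v(\mu_i)$ and $K_{\mu_i}=v(\mu_i)^{1/n}L_i$ converge to the expected limits.
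\end{proof}

\begin{proposition}
Let $K$ be a convex body in a model, with area measure $\mu$. If $\mu$ has finite support, then $K$ is a polytope. If $\mu=f\sigma$ with $f$ smooth and positive, then $\partial K$ is smooth, its Gauss map is a diffeomorphism, and $\prod_i(\kappa_i+\ip{\nabla\varphi}{\nu})=1/f(\nu)$.
\end{proposition}

\begin{proof}
The Euclidean area measure $S_0(K)$ lies between two positive multiples of $\mu$, which proves the first assertion. For the second, we use Caffarelli's regularity theory \cite{Caf-loc,Caf-W2p,Caf-C1}: if $S_0(K)$ has a density between two positive constants, then $h_K$ is $C^{1,\alpha}$ for some $\alpha>0$; if this density is also H\"older continuous, then $h_K$ is $C^{2,\alpha}$. By the first statement, the boundary point with normal $u$ is $Dh_K(u)$, and the density of $S_0(K)$ is $f\,\varphi(Dh_K)^m$. By the second, $h_K$ is a classical solution of
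$$
\det(\nabla^2h_K+h_K\,\mathrm{Id})=f\,\varphi(Dh_K)^m\qquad\text{on }\Sm .
$$
Schauder theory and \eqref{eq-jac} complete the proof.
\end{proof}

\subsection{The problem with a base point in hyperbolic space}
In this part we assume that $k(\mu)<1$.

\subsubsection*{Every convex body has an optimal placement}
When a placement shrinks to a point $p\in\overline\B$, the lower limit of $J$ is at least $-\ip{p}{\beta}\ge-|\beta|$. The condition $k(\mu)<1$ is what allows us to do better than this value.

\begin{lemma}\label{lem-below}
Every convex body $L$ satisfies $j(L)<-|\beta|$.
\end{lemma}

\begin{proof}
If $\beta=0$, translate $L$ so that $L\in\Ko$. Then $J(sL)=-s\int h_L\,d\mu+O(s^n)$, which is negative for small $s$.

If $\beta\ne0$, let $e=\beta/|\beta|$ and $b=-e$. Among the translates $L+tb$ contained in $M_b$, the volume $\Vol_b$ varies continuously. It tends to $0$ as $t\to+\infty$, and to $+\infty$ as the body approaches $\partial M_b$, by Lemma \ref{lem-cone}. Choose a translate with volume $v(\mu)$, and let $L'$ be its centered left translate. Then $L'$ is homothetic to $L$, $b(L')=b$ and $\V(L')=v(\mu)$. By the definition of $v(\mu)$,
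$$
\int h_{L'}\,d\mu\ge n\,v(\mu).
$$
We now shrink $L'$ towards $e$. Since
$$
\varphi_*\bigl(e+\delta(x-e)\bigr)=\delta\,\varphi_b(x)-\tfrac12\delta^2|x-e|^2 ,
$$
the set $e+\delta(L'-e)$ is a placement of $L$ for small $\delta>0$, and
\begin{align*}
J\bigl(e+\delta(L'-e)\bigr)&=-|\beta|+\delta\Bigl(\V(L')-\int h_{L'}\,d\mu+|\beta|\Bigr)+O(\delta^2)\\
&\le-|\beta|+\delta\bigl(|\beta|-m\,v(\mu)\bigr)+O(\delta^2).
\end{align*}
The coefficient of $\delta$ is negative because $k(\mu)<1$.
\end{proof}

\begin{lemma}\label{lem-placement}
Every convex body $L$ has a placement $K$ with $J(K)=j(L)$.
\end{lemma}

\begin{proof}
Take a minimizing sequence of placements $s_iL+p_i$. We may assume that $(s_i,p_i)\to(s,p)$. By Lemma \ref{lem-below} and the remark before it, $s>0$. So $K=sL+p$ is a convex body contained in $\overline\B$. Defining $J(K)$ by the same formula as before, we get $J(K)\le j(L)$ from Fatou's lemma.

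Suppose that $K$ meets $\partial\B$. For $0<t<1$, the set $tK$ is a placement of $L$, and
$$
J(tK)=t^n\int_K\varphi_*(tx)^{-m}\,dx-t\int h_K\,d\mu .
$$
By monotone convergence, $J(tK)\to J(K)$ as $t\uparrow1$. Moreover,
$$
\frac{d}{dt}J(tK)\ge m\,t^{n+1}\int_K|x|^2\varphi_*(tx)^{-n}\,dx-\int h_K\,d\mu ,
$$
which tends to $+\infty$ by Lemma \ref{lem-cone}. Hence $J(tK)<J(K)\le j(L)$ for $t$ near $1$, which is impossible. So $K\subset\B$.
\end{proof}

\subsubsection*{There is a maximizing body}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Item (1) is Corollary \ref{cor-necessary}. To prove (2), let $j^*$ be the supremum of $j$ over all convex bodies. By Lemma \ref{lem-placement} and Theorem \ref{thm-EL-B}, it suffices to find a convex body with $j\ge j^*$.

Take a maximizing sequence $(L_i)$, normalized so that $0\in L_i$ and $\max_{L_i}|x|=1$. A subsequence converges to a compact convex set $L_\infty\subset\overline\B$, which contains $0$ and a unit vector $d$. If $sL_\infty+p$ is a placement, then so is $sL_i+p$ for large $i$, and $J(sL_i+p)\to J(sL_\infty+p)$. Therefore $j(L_\infty)\ge j^*$. The only difficulty is that $L_\infty$ may have empty interior.

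\textbf{First case:} $\mu$ is in general position. Let
$$
L^*=\{x\mid\forall u\in\spt(\mu)\quad\ip{x}{u}\le h_{L_\infty}(u)\}.
$$
This set is compact because $\mu$ is spanning. It contains $L_\infty$, and the two sets have the same support function on $\spt(\mu)$. So $J(sL^*+p)\ge J(sL_\infty+p)$ for every placement of $L^*$, and $j(L^*)\ge j^*$.

Let us check that $L^*$ has interior points. Choose $q$ in the relative interior of $L_\infty$, and set
$$
A=\{u\in\spt(\mu)\mid\ip{q}{u}=h_{L_\infty}(u)\}.
$$
Each $u\in A$ is orthogonal to the affine hull of $L_\infty$, so $A$ is a compact subset of $d^\perp$. By Carath\'eodory's theorem in $d^\perp$ and general position, $0$ is not in the convex hull of $A$. Hence there is $z$ with $\ip{z}{u}<0$ on $A$, and thus on a neighborhood of $A$. Outside this neighborhood, $h_{L_\infty}(u)-\ip{q}{u}$ has a positive lower bound on $\spt(\mu)$. For small $\varepsilon>0$ we get $\ip{q+\varepsilon z}{u}<h_{L_\infty}(u)$ on the whole compact set $\spt(\mu)$. So $q+\varepsilon z$ is interior to $L^*$.

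\textbf{Second case:} $\eta(\mu)\ge\frac32\varrho|\mu|$, where $\varrho=(|\mu|/\sigma(\Sm))^{1/m}$. Suppose that $L_\infty$ has empty interior. Then $J(sL_\infty)=-s\int h_{L_\infty}d\mu\le-s\,\eta(\mu)$ for $s<1$, so $j^*\le-\eta(\mu)$.

We compare this with the unit ball, whose Lebesgue measure is $\omega_n=\sigma(\Sm)/n$. Using it as a test body for $v(\mu)$ gives $v(\mu)\le\omega_n\varrho^n=\varrho|\mu|/n$. Hence $|\beta|<m\,v(\mu)<\varrho|\mu|$. Since $\varphi_*\le\frac12$, every Euclidean ball of radius $r$ in $\B$ satisfies
$$
J\ge2^m\omega_nr^n-r|\mu|-|\beta|\ge-\tfrac{m}{2n}\varrho|\mu|-|\beta| ,
$$
the minimum over $r$ being attained at $r=\varrho/2$. Thus $j^*>-\frac32\varrho|\mu|\ge-\eta(\mu)$, a contradiction. So $L_\infty$ is a convex body, and (2) is proved.

Finally, $\{k\le1\}$ is closed among spanning measures by Proposition \ref{prop-continuity}, and it contains all area measures by (1). If $k(\mu)\le1$ and $t>1$, then $k(t\mu)<1$. The measure $t\mu$ is a weak limit of finitely supported measures in general position. By Proposition \ref{prop-continuity}, these eventually satisfy the hypotheses of (2). Letting $t\downarrow1$ proves the last assertion.
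\end{proof}

\subsection{The additional hypothesis cannot be dropped}\label{sec-box}

\begin{proposition}
Let $n=3$ and $\mu=\sum_{i=1}^3a_i(\delta_{e_i}+\delta_{-e_i})$, with $0<a_i\le1$. If $\mu$ is the area measure of a convex body of $\B$, then $a_1a_2\le320\,a_3$.
\end{proposition}

These measures are spanning and have $k(\mu)=0$. So $(a_1,a_2,a_3)=(1,1,\frac1{400})$ gives a measure which satisfies the necessary conditions and is not the area measure of any convex body of $\B$.

\begin{proof}
The body is a box with sides parallel to the axes. By \eqref{eq-closing}, $\int x_i\,d\Vol_*=0$ over this box. As $\varphi_*$ is even in each variable, the box is $\prod[-w_i,w_i]$, with $g:=1-\sum w_i^2>0$. For $\{i,j,l\}=\{1,2,3\}$,
$$
a_i=16\,w_jw_l\int_0^1\!\!\int_0^1\frac{ds\,dt}{\bigl(g+w_j^2s(2-s)+w_l^2t(2-t)\bigr)^2}.
$$
We have $s\le s(2-s)\le2s$, and likewise for $t$. Integrating, we find $\theta_i\in[4,16]$ such that
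$$
a_i=\frac{\theta_i}{w_jw_l}\ln(1+w_jw_lq_i),\qquad\text{where }q_i=\frac{w_jw_l}{g(1-w_i^2)} .
$$
Since $a_i\le1$, the logarithm is at most $\frac14$, and so it is at least $\frac12w_jw_lq_i$. Hence $2q_i\le a_i\le16q_i$, and in particular $q_i\le\frac12$. Now
$$
\frac{q_1q_2}{q_3}=\frac{w_3^2\,(g+w_1^2+w_2^2)}{g(1-w_1^2)(1-w_2^2)}\le2+q_2^2+q_1^2\le\frac52 .
$$
For the first term, we used that one of $1-w_1^2$ and $1-w_2^2$ is at least $\frac12$, while both are at least $w_3^2$. For the other two terms, we used $g\le1-w_i^2\le1$. Therefore $a_1a_2\le256\,q_1q_2\le640\,q_3\le320\,a_3$.
\end{proof}

\appendix

\section{First variation formulas}\label{app}

The first lemma is a weighted form of Alexandrov's variational lemma. We recall its proof by radial functions, following \cite{HLYZ}; see also \cite{KL}.

\begin{lemma}\label{lem-variation}
Let $K_t$ be as in \eqref{eq-wulff}. Let $w_z$ be continuous functions on a fixed neighborhood of $K$, converging uniformly to $w$ as $z\to z_0$. Then, as $(t,z)\to(0,z_0)$,
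$$
\int_{K_t}w_z\,dx-\int_Kw_z\,dx=t\int_{\partial K}f(\nu)\,w\,d\cH^m+o(t).
$$
\end{lemma}

\begin{proof}
After a translation we may assume that $K\in\Ko$. The radial function $r_t$ of $K_t$ is given by
$$
\frac1{r_t(\xi)}=\max_{u\in\Sm}\frac{\ip{\xi}{u}}{h_K(u)+tf(u)} .
$$
Hence $|r_t-r_0|\le C|t|$ uniformly in $\xi$. The symmetric difference of $K_t$ and $K$ thus has measure $O(|t|)$, and we may replace $w_z$ by $w$.

For $t=0$, the maximum is attained exactly at the outer normals of $K$ at $r_0(\xi)\xi$. For almost every $\xi$ there is only one such normal $u$. The maximum is then differentiable at $t=0$, and $\partial_tr_t(\xi)|_{t=0}=r_0(\xi)f(u)/h_K(u)$. By polar coordinates and dominated convergence,
$$
\frac{d}{dt}\Big|_{t=0}\int_{K_t}w\,dx=\int_{\Sm}w\bigl(r_0(\xi)\xi\bigr)\,f(u)\,\frac{r_0(\xi)^n}{h_K(u)}\,d\sigma(\xi).
$$
This is the stated integral, because $r_0^n\,h_K(u)^{-1}d\sigma$ is the Euclidean area element of $\partial K$.
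\end{proof}

\begin{lemma}\label{lem-envelope}
For $t$ near $0$, let $G_t$ be a convex function on an open convex set $D_t\subset\R^N$. Assume that all the $D_t$ contain a ball around $z_0$ on which $G_t\to G_0$ uniformly, that $G_0$ has a strict minimum at $z_0$, and that
$$
G_t(z)=G_0(z)+t\Lambda+o(t)\qquad\text{as }(t,z)\to(0,z_0).
$$
Then $\inf G_t=G_0(z_0)+t\Lambda+o(t)$.
\end{lemma}

\begin{proof}
On any given small sphere around $z_0$, we have $G_t>G_t(z_0)$ for small $t$. By convexity, $G_t$ attains its infimum, and only inside that sphere. So the minimum points $z_t$ tend to $z_0$, and
$$
G_0(z_0)+t\Lambda+o(t)\le G_0(z_t)+t\Lambda+o(t)=G_t(z_t)\le G_t(z_0)=G_0(z_0)+t\Lambda+o(t).\qedhere
$$
\end{proof}

\end{document}
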